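\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amsfonts}

\begin{document}

\title{Viscous dissipation in a liquid of one-dimensional fermions with spin-charge separation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Existing results for the bulk viscosity of one-dimensional fermions with spin neglect spin-charge separation and therefore fail at low temperature, however weak the interaction. Here we obtain the viscosity of the spin-charge separated liquid for a generic dispersion and repulsion of any strength. Compression heats the charge and spin excitations unequally, and equilibrium is restored by decays of charge excitations into pairs of spin excitations. We express the decay amplitude through equilibrium properties and show that it vanishes for the integrable Yang-Gaudin gas. The viscosity grows on cooling as $T^{-1}\ln^4(T_0/T)$. Its prefactor is found up to a dimensionless coefficient, which we bound from both sides. At weak coupling the viscosity is independent of the overall strength of the interaction. Finally, we show that the ratios of the three bulk viscosities of the two-fluid regime are fixed by the density alone.
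\end{abstract}

\maketitle

\section{Introduction}

A fluid close to equilibrium is characterized by a few transport coefficients~\cite{LL}. One of them, the bulk viscosity $\zeta$, gives the power $w=\zeta(\partial_xu)^2$ dissipated per unit length of a one-dimensional (1D) flow with velocity $u(x)$. It affects the resistance of quantum wires and the damping of collective modes of trapped atoms, and it is an input to the theory of hydrodynamic fluctuations in Luttinger liquids~\cite{Lev26}.

For spinless fermions, Matveev and Pustilnik related $\zeta$ to the quasiparticle lifetime at any interaction strength~\cite{MP}. For fermions with spin, DeGottardi and Matveev found $\zeta\propto T^4\tau$, first for the quadratic dispersion~\cite{DM20} and then for a generic one~\cite{DM23}. Here $\tau$ is a relaxation time defined through the collision integral. Their treatment is perturbative and requires the temperature $T$ to exceed the energy scale of spin-charge separation. The extension to an interacting liquid with spin was left open in Ref.~\cite{DM23}, because the relaxation of such a liquid was not well understood. To our knowledge it has remained open.

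Spin-charge separation creates a new source of dissipation. The velocities of charge and spin excitations depend differently on density, so compression drives the two subsystems out of mutual equilibrium. This is an instance of the Mandelstam-Leontovich mechanism~\cite{LL}, and a related enhancement of $\zeta$ occurs in gases with several subbands~\cite{DM17}. Equilibrium is restored by the decay of a charge excitation into two counterpropagating spin excitations. This process was studied by Pereira and Sela~\cite{PS} and by Schmidt, Imambekov, and Glazman~\cite{SIG}, and Levchenko applied it to thermal conductance~\cite{Lev14}.

Two further steps are needed to obtain the viscosity. The first is to find the full decay amplitude. We show that it contains a term that is absent from the vertex of Ref.~\cite{PS} and is of the same order at low temperature. The second is to solve the kinetic equation. The decay is generically the fastest relaxation process, so neither subsystem can be assumed to be thermal. We handle this by variational bounds that require no model of the spin quasiparticles. The main result is Eq.~(\ref{main}), which contains no unknown relaxation time.

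We derive the decay rate in Sec.~\ref{s2} and the viscosity in Sec.~\ref{s3}. Section~\ref{s4} treats the two-fluid regime, and Sec.~\ref{s5} the limit of weak interactions. In Sec.~\ref{s6} we test the amplitude on systems that cannot relax. The results and their limitations are discussed in Sec.~\ref{s7}.

\section{Energy Exchange Between Spin and Charge}
\label{s2}

We consider fermions with $\nu\ge2$ spin states, an even dispersion $\varepsilon_p$ with one pair of Fermi points, and a short-range, spin-independent repulsion. Momentum is conserved, but Galilean invariance is not assumed. The density is $n=\nu p_F/\pi$, and $\hbar=k_B=1$. At low energies the charge and spin sectors have the Hamiltonian densities~\cite{GNT}
\begin{align}
\mathcal H_\rho&=\frac{v_\rho}{2\pi}\Big(\nu Kp_0^2+\frac{\pi^2}{\nu K}\,\delta n^2\Big),\label{Hrho}\\
\mathcal H_\sigma&=\frac{2\pi v_\sigma}{\nu+1}\big(\mathbf J_R^2+\mathbf J_L^2\big)-2\pi v_\sigma g\,\mathbf J_R\cdot\mathbf J_L .\label{Hsig}
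\end{align}
Here $\delta n$ is the density fluctuation, $p_0$ is the local momentum shift of the Fermi sea, $K$ is the Luttinger parameter, and $\mathbf J_{R,L}$ are the SU($\nu$) currents at level one. We assume that $r=v_\sigma/v_\rho<1$.

The coupling $g>0$ is marginally irrelevant. Its flow defines a renormalization-invariant momentum $\Lambda(n)$, with $\Lambda\partial_\Lambda g=-\nu g^2/2$ to leading order. At the scale $T$,
\begin{equation}
g\simeq\frac{2}{\nu\ln(T_0/T)},\qquad T_0=v_\sigma\Lambda .\label{g}
\end{equation}
The scale $\Lambda$ is an equilibrium property, which can be read off from the logarithmic correction to the spin susceptibility. We work to leading order in $g$ and in $T/T_*$, where $T_*$ is the energy below which Eqs.~(\ref{Hrho}) and (\ref{Hsig}) apply.

\subsection{The decay amplitude}

The theory (\ref{Hsig}) is Lorentz invariant, with $v_\sigma$ as the speed of light and $\Lambda$ as the only scale. Its singlet operators of dimension two are the energy density $\mathcal H_\sigma$, the momentum density $\mathcal P$, and
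\begin{equation}
\Theta=\Lambda\,\partial_\Lambda\mathcal H_\sigma=\pi\nu v_\sigma g^2\,\mathbf J_R\cdot\mathbf J_L .\label{Theta}
\end{equation}
The levels of a ring of length $L$ have the form $v_\sigma/L$ times a function of $\Lambda L$, so the pressure is $\mathcal H_\sigma-\Theta$. Thus $\Theta$ is the trace anomaly familiar from relativistic field theory. The conservation laws read
\begin{equation}
\partial_t\mathcal H_\sigma+v_\sigma^2\partial_x\mathcal P=0,\quad
\partial_t\mathcal P+\partial_x(\mathcal H_\sigma-\Theta)=0 .\label{cons}
\end{equation}

As in Ref.~\cite{PS}, we fix the leading coupling to charge by the response to uniform $\delta n$ and $p_0$. A change of density alters $v_\sigma$ and $\Lambda$. By inversion symmetry, $p_0$ can only shift both spin velocities by a common amount $p_0/m_\sigma$, which defines $m_\sigma$. Hence
\begin{equation}
\delta\mathcal H=\delta n\left(\frac{\partial_nv_\sigma}{v_\sigma}\mathcal H_\sigma+\frac{\partial_n\Lambda}{\Lambda}\Theta\right)+\frac{p_0}{m_\sigma}\mathcal P .\label{dH}
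\end{equation}

In a charge wave with velocity $\pm v_\rho$, Eq.~(\ref{Hrho}) gives $p_0=\pm(p_F/K)\,\delta n/n$. The golden rule involves matrix elements of $\delta\mathcal H$ between exact spin eigenstates whose energies and momenta differ by $\omega$ and $q=\pm\omega/v_\rho$. For these matrix elements, Eq.~(\ref{cons}) yields
\begin{equation}
\mathcal H_\sigma=-\frac{v_\sigma^2}{v_\rho^2-v_\sigma^2}\Theta,\qquad
\mathcal P=\mp\frac{v_\rho}{v_\rho^2-v_\sigma^2}\Theta .
\end{equation}
The three terms of Eq.~(\ref{dH}) therefore combine into $\mathcal A\,(\delta n/n)\,\Theta$, where
\begin{equation}
\mathcal A=\frac{\partial\ln\Lambda}{\partial\ln n}
-\frac{nv_\sigma\partial_nv_\sigma+v_\rho p_F/(Km_\sigma)}{v_\rho^2-v_\sigma^2}.\label{A}
\end{equation}
No expansion in the interaction has been made in Eq.~(\ref{A}). In a Galilean-invariant system $m_\sigma$ is the particle mass, and $v_\rho p_F/(Km_\sigma)=v_\rho^2$.

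The vertex in Eq.~(59) of Ref.~\cite{PS} was obtained to first order in $g$ and is proportional to $\partial_ng$. It corresponds to the first term of $\mathcal A$. The second term contributes at order $g^2$. However, $\partial_ng=-(\nu g^2/2)\,\partial_n\ln\Lambda$ is itself of that order, so both terms must be kept.

\subsection{The decay rate}

A charge boson of energy $\omega=zT$ decays into a comoving spin excitation of energy $a\omega$ and a counterpropagating one of energy $b\omega$, where
\begin{equation}
a=(1+r)/2,\qquad b=(1-r)/2 .
\end{equation}
To leading order in $g$, the correlator of $\Theta$ factorizes into chiral correlators,
\begin{equation}
\langle J^\alpha_R(x,t)J^\beta_R(0,0)\rangle=\frac{\delta^{\alpha\beta}}{8\pi^2}\int\frac{k\,e^{ik(x-v_\sigma t)}}{1-e^{-v_\sigma k/T}}\,dk .
\end{equation}
Its Fourier transform at $\omega=v_\rho q$ is
\begin{equation}
\mathcal G(z)=\frac{\nu^2(\nu^2-1)g^4T^2}{32v_\sigma}\,S(az)S(bz)\,e^{z/2},
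\end{equation}
with $S(z)=(z/2)/\sinh(z/2)$. One boson contributes $\nu K|q|/2\pi L$ to the squared amplitude of $\delta n$. The net damping rate is thus $(\nu K|q|/2\pi)(\mathcal A/n)^2[\mathcal G(z)-\mathcal G(-z)]$, which equals $\Gamma_0z^2h(z)$ with
\begin{align}
\Gamma_0&=\frac{\nu^3(\nu^2-1)K\mathcal A^2g^4T^3}{64\pi n^2v_\rho v_\sigma},\label{G0}\\
h(z)&=\frac{S(az)S(bz)}{S(z)}=\frac{abz}{2}\Big(\coth\frac{az}{2}+\coth\frac{bz}{2}\Big).\nonumber
\end{align}
Since $1\le y\coth y\le1+y^2/3$, we have
\begin{equation}
1\le h(z)\le1+(1-r^2)z^2/48 .\label{hb}
\end{equation}
Any other process that transfers energy between the sectors involves an operator of higher dimension or a second cubic vertex. Its rate is of order $T^5$ or smaller, and we neglect it.

\section{Bulk Viscosity and the Kinetic Equation}
\label{s3}

In this section we reduce $\zeta$ to a dimensionless variational problem (Sec.~\ref{s3A}) and then bound its solution (Secs.~\ref{s3B}--\ref{s3D}). As in Ref.~\cite{DM23}, the velocity $u$ is defined by the equilibrium weight $e^{-(E-uP)/T}$, and $\zeta$ is evaluated at $u=0$.

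\subsection{The variational approach}
\label{s3A}

Consider a chiral branch of sector $j=\rho,\sigma$, with local velocity $V(x,t)$. Without collisions the momenta of all its excitations obey $\dot p=-p\,\partial_xV$. A thermal distribution depends on $p/\vartheta$, where $\vartheta=T/|V-u|$. It therefore stays thermal, with $\partial_t\vartheta+\partial_x(V\vartheta)=0$. Because $V\vartheta=\pm T+u\vartheta$, at uniform $T$ this gives $\partial_t\ln(T_j/v_j)=-\partial_xu$. Using the continuity equation $\partial_tn=-\partial_xj_n$, we find
\begin{equation}
\dot\delta\equiv\partial_t\ln\frac{T_\rho}{T_\sigma}=-\frac{\chi}{n}\,\partial_xj_n,\qquad
\chi=\frac{\partial\ln(v_\rho/v_\sigma)}{\partial\ln n}.\label{drive}
\end{equation}
In full equilibrium $j_n=nu$, and $\dot\delta=-\chi\,\partial_xu$.

We write the density matrix as the equilibrium one multiplied by $1+X$, where $\langle X\rangle=0$ and $X$ is conserved in the absence of collisions. Products of operators from different branches dephase, so $X$ is a sum over the four branches. It is a spin singlet and is even under inversion. The linearized kinetic equation is $\hat\Gamma X=Y$, where $\hat\Gamma$ is the collision operator. After removing the part of the drive that only changes the common temperature, we have
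\begin{equation}
Y=\frac{\dot\delta}{T}\,\frac{c_\sigma H_\rho-c_\rho H_\sigma}{c_\rho+c_\sigma}.
\end{equation}
Here $H_j$ is the energy of sector $j$ measured from its mean, and $c_\rho=\pi T/3v_\rho$ and $c_\sigma=\pi(\nu-1)T/3v_\sigma$ are the heat capacities per unit length. The standard variational principle~\cite{Ziman} gives
\begin{equation}
w=\frac TL\sup_X\frac{\langle XY\rangle^2}{\langle X\hat\Gamma X\rangle}.\label{var}
\end{equation}
The denominator is the sum over all decays of the equilibrium rate times the squared change of $X$.

Let $\mu_j(z)$ and $s_j^2(z)$ be the mean and variance of the change of $X$ when a boson of energy $zT$ is added to a branch of sector $j$. By spin symmetry they are the same for all components of $\mathbf J$. Let $N=1/(e^z-1)$. The equilibrium number of decays per unit length and time is $(T\Gamma_0/\pi v_\rho)W\,dz$, where $W=z^2hN(N+1)=hS^2$. At given $z$, the three branches involved change independently. Thus $\langle X\hat\Gamma X\rangle=(LT\Gamma_0/\pi v_\rho)\mathcal D$, with
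\begin{align}
\mathcal D=\int_0^\infty\!dz\,W\Big\{&[\mu_\rho(z)-\mu_\sigma(az)-\mu_\sigma(bz)]^2\nonumber\\
&+s_\rho^2(z)+s_\sigma^2(az)+s_\sigma^2(bz)\Big\}.\label{D}
\end{align}

Detailed balance gives the change of the boson occupation as $\delta N=N(N+1)\mu_j$. It follows that $\langle XH_j\rangle=Lc_jT\theta_j$, where
\begin{equation}
\theta_j=\frac3{\pi^2}\int_0^\infty zN(N+1)\mu_j(z)\,dz .
\end{equation}
Then $\langle XY\rangle=L\dot\delta fc_\rho(\theta_\rho-\theta_\sigma)$, with $f=(\nu-1)/(\nu-1+r)$. We define the dimensionless coefficient
\begin{equation}
C=\frac{2\pi^4}{9}\sup_X\frac{(\theta_\rho-\theta_\sigma)^2}{\mathcal D}.\label{C}
\end{equation}
Equations (\ref{drive}) and (\ref{var}) now give
\begin{equation}
\zeta=\frac{Cf^2\chi^2T^2}{2\pi v_\rho\Gamma_0}.\label{zeta1}
\end{equation}
Substituting Eqs.~(\ref{g}) and (\ref{G0}) and restoring $\hbar$, we obtain
\begin{equation}
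\zeta=\frac{2\nu C}{\nu^2-1}\left(\frac{f\chi}{\mathcal A}\right)^2\frac{\hbar^2n^2v_\sigma}{KT}\,\ln^4\frac{T_0}{T}.\label{main}
\end{equation}

It remains to show that $C$ is finite and nonzero. Finiteness is not automatic. If the boson numbers were the slow variables, the damping rate $\propto z^2$ would make $C$ diverge at small $z$.

\subsection{The charge sector}
\label{s3B}

The chiral cubic term of the charge Hamiltonian turns the bosons into free fermions, or holons, with a curved dispersion~\cite{Rozhkov,PS}. For generic curvature it dephases them at a rate $\propto T^2\gg\Gamma_0$. The charge part of $X$ is therefore a sum of holon occupation numbers with weights $\eta(\xi)$, where $\xi T$ is the holon energy.

Let $F(\xi)=1/[2\cosh(\xi/2)]$, $F_1=F(\xi)$, $F_2=F(\xi+z)$, and $\Delta\eta=\eta(\xi+z)-\eta(\xi)$. Removing a boson takes a holon from $\xi+z$ to $\xi$ with probability density $F_1F_2/S(z)$. Hence $\mathcal D=\mathcal D_1+\Sigma$, where
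\begin{align}
\mathcal D_1&=\int d\xi\,dz\,hSF_1F_2[\Delta\eta-\mu_\sigma(az)-\mu_\sigma(bz)]^2,\nonumber\\
\Sigma&=\int dz\,W[s_\sigma^2(az)+s_\sigma^2(bz)],
\end{align}
and $z$ runs over positive values. Since $F^2$ is a normalized even weight,
\begin{equation}
\theta_\rho=\frac3{\pi^2}\int d\xi\,\xi F^2\eta=\frac3{\pi^2}\int d\xi\,dz\,zF_1^2F_2^2\Delta\eta .\label{thr}
\end{equation}

We denote by a bar the average with the normalized weight $2z^2F_1^3F_2^3/S$. Integration over $\xi$ reduces this weight to $-2zQ'(z)$, where
\begin{equation}
Q(z)=\int d\xi\,F_1^2F_2^2=\frac{(z/2)\coth(z/2)-1}{2\sinh^2(z/2)}.
\end{equation}
The moments $\int_0^\infty Q\,dz=1/2$ and $\int_0^\infty z^2Q\,dz=\pi^2/3$ give $\overline{z^2}=2\pi^2$.

For a lower bound we take $\eta=\frac12\tanh(\xi/2)$ and no perturbation in the spin sector. Then $\Delta\eta=zF_1F_2/S$, so $\theta_\rho=3/2\pi^2$ and $\mathcal D=\overline h/2$. With Eq.~(\ref{hb}), this yields
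\begin{equation}
C\ge\frac1{\overline h}\ge\frac1{1+\pi^2(1-r^2)/24}>0.70 .\label{low}
\end{equation}

For an upper bound we introduce $\Phi(z)=3zQ(z)/\pi^2$, which obeys $\int_0^\infty z\Phi\,dz=1$. We also define the nonthermal part of the spin distribution, $\tilde\mu(z)=\mu_\sigma(z)-\theta_\sigma z$. Using Eq.~(\ref{thr}) and $a+b=1$, we write
\begin{align}
\theta_\rho-\theta_\sigma={}&\frac3{\pi^2}\int d\xi\,dz\,zF_1^2F_2^2[\Delta\eta-\mu_\sigma(az)-\mu_\sigma(bz)]\nonumber\\
&+\int dz\,\Phi(z)[\tilde\mu(az)+\tilde\mu(bz)].\label{split}
\end{align}
By the Cauchy-Schwarz inequality, the square of the first term is at most $(9/2\pi^4)\overline{h^{-1}}\,\mathcal D_1$. We show in Sec.~\ref{s3C} that the square of the second is at most $(9/2\pi^4)C_\sigma\Sigma$, with a finite $C_\sigma(r)$. Applying the same inequality to the sum, we find
\begin{equation}
1/\overline h\le C\le\overline{h^{-1}}+C_\sigma(r).\label{both}
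\end{equation}

Collisions within the spin sector add to $\mathcal D$ a nonnegative term that vanishes on our trial function, so both bounds survive them. If such collisions keep the spin sector thermal, then $\tilde\mu=0$ and $C_\sigma$ drops out. In that case $C=1$ at $r=1$, while $0.70<C\le2-\pi^2/8<0.77$ at $r\to0$.

\subsection{The spin sector}
\label{s3C}

We now use spin symmetry to show that a nonthermal spin distribution must relax. We allow $X$ to be any extensive singlet that commutes with the Hamiltonian (\ref{Hsig}) at $g=0$. This class contains the true slow variables, and enlarging the class can only increase the supremum (\ref{C}).

We measure length in units of $v_\sigma/T$ and bosonize an SU(2) subalgebra on one branch. Then $J^\pm\propto e^{\pm i\sqrt2\phi}$ and $J^z\propto J=\partial_x\phi=\int dp\,J_pe^{ipx}$, with
\begin{equation}
\langle J_pJ_{p'}\rangle=S(p)e^{p/2}\delta(p+p').
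\end{equation}
In real space, $\langle J(x)J(0)\rangle=-\pi^2/\sinh^2\pi x$. Colons will denote subtraction of thermal contractions. The products ${:}J_{p_1}\cdots J_{p_l}{:}$ are then mutually orthogonal.

Let the term of order $l$ in $X$ be
\begin{equation}
\frac{2\pi}{l!}\int d^lp\,\delta\Big(\sum_ip_i\Big)\,x_l\,{:}J_{p_1}\cdots J_{p_l}{:}\,,
\end{equation}
and put $d\Omega_l=\delta(\sum_ip_i)\prod_iS(p_i)\,dp_i$. The change of $X$ on adding a boson is given by a commutator, which removes one factor $J_p$. The term $l=2$ produces the mean $\mu_\sigma$, and the higher terms produce the variance. For any even $\gamma(p)\ge0$ we thus have
\begin{equation}
\int_0^\infty\!\gamma N(N+1)s_\sigma^2\,dp\ge\sum_{l\ge4}\frac{2\pi^2}{l!}\int d\Omega_l\,|x_l|^2\sum_i\gamma(p_i).\label{wick}
\end{equation}
The omitted terms, including those with other bosons at $\nu>2$, are nonnegative. Since $W(p/a)=S(p)S(p/a)S(pb/a)\ge S^2(p)S(2p)$, the left-hand side does not exceed $\Sigma$ if we choose $\gamma=p^2S(2p)$.

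For an operator $Z=\sum_{l\ge4}\frac1{l!}\int d^lp\,y_l\,{:}J_{p_1}\cdots J_{p_l}{:}$, we have $\langle XZ\rangle=\sum_l(2\pi/l!)\int d\Omega_l\,x_l^*y_l$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\langle XZ\rangle^2\le\Sigma\sum_{l\ge4}\frac2{l!}\int d\Omega_l\,\frac{|y_l|^2}{\sum_i\gamma(p_i)}.\label{CS}
\end{equation}
The integrals converge at small momenta because $l\ge4$. Estimates of this type are familiar from the theory of interacting particle systems~\cite{SX}.

Next we impose spin symmetry. Let $\Delta=\phi(x)-\phi(0)$ and $U(x)=\langle X\,{:}\Delta^2{:}\rangle$, so that
\begin{equation}
U''(x)=2\langle XJ(x)J(0)\rangle=4\int_0^\infty p\,\delta N\cos px\,dp .\label{U}
\end{equation}
The symmetrized product $J^+(x)J^-(0)$ equals its thermal average times ${:}\cos\sqrt2\Delta{:}$. A singlet $X$ changes the transverse and longitudinal correlators equally. Therefore
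\begin{equation}
U''=\frac{2\pi^2}{\sinh^2\pi x}\,(U-R),\label{ode}
\end{equation}
where
\begin{equation}
R(x)=\sum_{l=4,6,\dots}\frac{(-2)^{l/2}}{l!}\langle X\,{:}\Delta^l{:}\rangle .
\end{equation}
A change of temperature gives $U\propto\pi x\coth\pi x-1$, which solves Eq.~(\ref{ode}) with $R=0$. The function $\tilde U$ built from $\tilde\mu$ thus obeys the same equation as $U$, with $\tilde U(0)=\tilde U''(0)=0$.

We bound $R$ by Eq.~(\ref{CS}). Each momentum carries the weight $\varrho(p)=8S(p)\sin^2(px/2)/p^2$, whose integral is $M=4\ln\cosh\pi x$. For four of the momenta we use $\varrho\le2x^2S$ and $\sum_i\gamma(p_i)\ge4\prod_{i=1}^4\gamma(p_i)^{1/4}$. By Young's convolution inequality, the remaining integral over these four momenta is at most
\begin{equation}
I=\Big[\int S^{4/3}\gamma^{-1/3}dp\Big]^3<\infty .
\end{equation}
Each other momentum gives a factor $M$. Since $\sum_lM^{l-4}/l!\le e^M/24$, we obtain
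\begin{equation}
R^2(x)\le\tfrac13I\,\Sigma\,x^8\cosh^4\pi x .\label{Rb}
\end{equation}

Now let $k=\sup_x|\tilde U''|/(x^2+\pi^2x^4)$. Integrating twice gives $2|\tilde U|/x^2\le(k/6)(x^2+\pi^2x^4)$. We insert this and Eq.~(\ref{Rb}) into Eq.~(\ref{ode}) and use $\sinh y\ge y$. The result is $k\le k/6+2\sqrt{I\Sigma/3}$, that is,
\begin{equation}
|\tilde U''(x)|\le\tfrac{12}5\sqrt{I\Sigma/3}\,(x^2+\pi^2x^4).\label{Ub}
\end{equation}

Finally, for $0<a<1$ the function $p\,\Phi(p/a)/[aS^2(p)]$ is even and smooth, and it decays exponentially with all its derivatives. It can be written as $\int_0^\infty\psi_a(x)\cos px\,dx$, where $\psi_a$ falls off faster than any power. The same holds with $b$ in place of $a$. By Eq.~(\ref{U}), the second term of Eq.~(\ref{split}) equals $\frac14\int_0^\infty(\psi_a+\psi_b)\tilde U''dx$. Equation (\ref{Ub}) now establishes Eq.~(\ref{both}), with
\begin{equation}
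C_\sigma=\frac{2\pi^4I}{75}\Big[\int_0^\infty|\psi_a+\psi_b|(x^2+\pi^2x^4)\,dx\Big]^2 .
\end{equation}
This constant is finite for $0\le r<1$ and does not depend on $\nu$ or $T$.

\subsection{Nearly equal velocities}
\label{s3D}

At weak coupling we set $r=1$ in Eq.~(\ref{D}), which allows a simple numerical bound. In this case $W=S^2$, and we may take $\gamma=p^2$. Also $\mu_\sigma(0)=s_\sigma(0)=0$, because $X$ commutes with the total spin. The terms of order $x^2$ in Eq.~(\ref{ode}) give
\begin{equation}
\theta_\sigma=\frac{15}{4\pi^4}\int_0^\infty zS^2\mu_\sigma\,dz-\frac{3y_\sigma}{4\pi^4},\quad
y_\sigma=\langle X\,{:}J^4{:}\rangle .\label{loc}
\end{equation}
The holons obey Wick's theorem to first order in $X$, and their field is proportional to $e^{i\phi}$. They therefore satisfy Eq.~(\ref{ode}) with $2\cos\Delta$ in place of $\cos\sqrt2\Delta$. This halves the quartic term, so Eq.~(\ref{loc}) holds for $\theta_\rho$ with $\mu_\sigma\to\mu_\rho$ and $y_\sigma\to y_\rho/2$.

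Equation (\ref{CS}) applies to either sector and gives $y_j^2\le I_4\int Ws_j^2dz$, where $I_4=48\int d\Omega_4/\sum_ip_i^2$. We subtract the expressions for $\theta_\rho$ and $\theta_\sigma$ and apply the Cauchy-Schwarz inequality. With $\int_0^\infty z^2S^2dz=4\pi^4/15$, we find
\begin{equation}
C\le\frac56+\frac{5I_4}{32\pi^4}.
\end{equation}

In orthonormal coordinates $\mathbf k$ on the hyperplane $\sum_ip_i=0$, the measure is $d\Omega_4=\frac12\prod_iS(p_i)\,d^3k$. Its total mass is $\frac1{2\pi}\int\pi^8\,\mathrm{sech}^8(\pi x)\,dx=16\pi^6/35$. Since $\prod_iS\le1$, the integral of $1/k^2$ is largest when this mass fills a ball, of radius $k_0=(24\pi^5/35)^{1/3}$. Thus $I_4\le96\pi k_0$. Together with Eq.~(\ref{low}), this gives
\begin{equation}
1\le C\le\frac56+\frac{15k_0}{\pi^3}<3.71\qquad(r=1).\label{C1}
\end{equation}

\section{Viscosities in the Two-Fluid Regime}
\label{s4}

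Backscattering of fermions occurs at an exponentially small rate $1/\tau_b$. At frequencies $1/\tau_b\ll\omega\ll r\Gamma_0$, the current $j_n$ is independent of $u$, and the liquid obeys two-fluid hydrodynamics~\cite{MA}. In the notation of Ref.~\cite{DM23}, the dissipated power is
\begin{align}
w={}&\zeta_2(\partial_xu)^2+\zeta_3[\partial_x(j_n-nu)]^2\nonumber\\
&+2\zeta_1(\partial_xu)\,\partial_x(j_n-nu).
\end{align}
Equation (\ref{drive}) was derived without assuming $j_n=nu$, and the collision operator is unchanged. Hence $w=\zeta(\partial_xj_n)^2/n^2$, and
\begin{equation}
\zeta_2=\zeta,\qquad\zeta_1=\zeta/n,\qquad\zeta_3=\zeta/n^2 .\label{three}
\end{equation}
In the gas studied in Ref.~\cite{DM23}, the corresponding ratios depend on the first three derivatives of $\varepsilon_p$. Here they are independent of the dispersion, the interaction, and $C$, because only a change of density heats the two sectors unequally.

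\section{Limit of Weak Interactions}
\label{s5}

Let $V(q)$ be the Fourier transform of a weak interaction. We write $V_0=V(0)$ and $V_2=V(2p_F)$, both positive, and $\kappa=p_F\varepsilon''_{p_F}/v_F$. To lowest order,
\begin{equation}
v_\rho-v_\sigma=\frac{\nu V_0}{2\pi},\qquad g=\frac{V_2}{\pi v_F},\qquad\ln\frac{\Lambda}{p_F}=\frac2{\nu g},
\end{equation}
while $K=1$ and $1/m_\sigma=\varepsilon''_{p_F}$. The crossover scale is $T_*\sim p_FV_0$. Equations (\ref{A}) and (\ref{drive}) give
\begin{equation}
\chi=-\frac{\nu\kappa V_0}{2\pi v_F},\qquad g^2\mathcal A=\frac{2\mathcal B}{\pi\nu v_FV_0},
\end{equation}
where
\begin{equation}
\mathcal B=\kappa V_2(V_0-V_2)-2p_FV_0V'(2p_F).\label{B}
\end{equation}

For the quadratic dispersion, $\kappa=1$. Then $\mathcal B$ is exactly the combination that controls three-particle scattering at $T\gg T_*$, found by Matveev and Ristivojevic in Eq.~(11) of Ref.~\cite{MR}. This is an independent check of Eq.~(\ref{A}), whose second term supplies $-\kappa V_2^2$. The vertex used in Ref.~\cite{Lev14} retains only the term with $V'(2p_F)$.

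Substituting into Eqs.~(\ref{G0}) and (\ref{zeta1}), we find
\begin{equation}
\zeta=\frac{2(\nu-1)C}{\nu(\nu+1)}\left(\frac{\kappa V_0^2}{\mathcal B}\right)^2\frac{\hbar^2n^2v_F}{T},\label{weak}
\end{equation}
with $1\le C<3.71$. This holds for $T\ll T_*$ as long as $g\ln(E_F/T)\ll1$. At still lower temperatures it is multiplied by $[1+(\nu g/2)\ln(E_F/T)]^4$. The viscosity (\ref{weak}) does not change when $V(q)$ is multiplied by a constant, because the drive $\chi$ and the decay amplitude are both linear in the interaction.

As an example, consider a tight-binding chain of unit spacing at incommensurate filling, for which $\kappa=p_F\cot p_F$. For on-site and nearest-neighbor repulsion, $V(q)=U_0+2U_1\cos q$, Eq.~(\ref{B}) gives
\begin{equation}
\frac{\kappa V_0^2}{\mathcal B}=\frac{V_0^2}{(V_0-V_2)(2V_0+V_2)}.
\end{equation}
The viscosity diverges as $U_1^{-2}$ on approaching the integrable Hubbard model.

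\section{Suppression of Relaxation}
\label{s6}

The amplitude $\mathcal A$ must vanish whenever a charge excitation cannot decay. We verify this in two cases outside the weak-coupling limit. In both, the two terms of Eq.~(\ref{A}) are nonzero and cancel.

First, let the spins in a Galilean-invariant liquid be attached to the particles and coupled by exchange constants that do not depend on density. The spin chain is then exactly decoupled from the motion. Its only length is the interparticle distance, so $v_\sigma\propto1/n$ and $\Lambda\propto n$. Each term of Eq.~(\ref{A}) equals unity, and $\mathcal A=0$.

Second, consider the Yang-Gaudin gas~\cite{YG}, with $\nu=2$, $\varepsilon_p=p^2$, and interaction $2c\,\delta(x)$. In its Bethe ansatz solution at zero magnetic field~\cite{Takahashi}, the charge rapidities fill an interval $[k_-,k_+]$. A function $f$ is dressed according to
\begin{equation}
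f^{\rm dr}(k)=f(k)+\int_{k_-}^{k_+}\mathcal R(k-k')f^{\rm dr}(k')\,dk',
\end{equation}
where the kernel $\mathcal R$ is even. We define $(f_1,f_2)=\int_{k_-}^{k_+}f_1f_2^{\rm dr}\,dk/2\pi$, so that $n=(1,1)$ and $j_n=(1,2k)$. The charge velocity is $v_\rho=(2k)^{\rm dr}/1^{\rm dr}$, evaluated at $k_+$.

A spinon with rapidity $\lambda\to\pm\infty$ has momentum of magnitude $2P_\pm e^{-\pi|\lambda|/c}$ and velocity $V_\pm=\pm v_\sigma+p_0/m_\sigma$, where
\begin{equation}
P_\pm=(e^{\pm\pi k/c},1),\qquad P_\pm V_\pm=(e^{\pm\pi k/c},2k).
\end{equation}
The scattering phase of two spinons depends only on the difference of their rapidities. For opposite movers it is therefore a function of $|pp'|/P_+P_-$, which identifies $\Lambda\propto\sqrt{P_+P_-}$.

Under a variation of $k_+$, the symmetry of the kernel gives $2\pi\,\delta(f_1,f_2)=f_1^{\rm dr}(k_+)f_2^{\rm dr}(k_+)\,\delta k_+$. Taking $f_1=1$, we get $\delta j_n=v_\rho\delta n$, so this variation is a right-moving charge wave. Taking $f_1=e^{\pm\pi k/c}$, we get $\delta(P_\pm V_\pm)=v_\rho\delta P_\pm$, or
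\begin{equation}
\delta\ln P_\pm=\frac{p_0/m_\sigma\pm\delta v_\sigma}{v_\rho\mp v_\sigma}.
\end{equation}
The average of these two relations is
\begin{equation}
\delta\ln\Lambda=\frac{v_\sigma\delta v_\sigma+v_\rho p_0/m_\sigma}{v_\rho^2-v_\sigma^2}.
\end{equation}
With $p_0=(p_F/K)\,\delta n/n$, this is the statement that $\mathcal A=0$, at every value of $c$.

\section{Discussion and Results}
\label{s7}

We have obtained the low-temperature bulk viscosity (\ref{main}) of a spin-charge separated liquid with generic dispersion and arbitrary repulsion. It is governed by two dimensionless equilibrium quantities. The parameter $\chi$ measures how unequally compression heats the two sectors, and $\mathcal A$ measures how fast they exchange energy. The result assumes that neither vanishes. For the scale-invariant systems discussed in Ref.~\cite{DM23}, the ratio $v_\rho/v_\sigma$ is independent of density, and $\chi=0$ as expected.

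The factor $T^2$ in Eq.~(\ref{zeta1}) replaces the factor $T^4$ of Refs.~\cite{MP,DM20,DM23}. It arises because compression now disturbs equilibrium even when the excitation spectrum is linear. Combined with the rate $\Gamma_0\propto T^3/\ln^4(T_0/T)$, it makes $\zeta$ grow on cooling. In contrast, the weakly interacting spin-$1/2$ gas has $\zeta\propto T^3$ well above $T_*$~\cite{DM20,MR}. Its viscosity must therefore pass through a minimum. We have not computed this crossover.

The derivation rests on the low-energy effective theory and on the golden-rule kinetic equation. It thus yields the kinetic value of $\zeta$, and omits the fluctuation corrections that affect 1D transport at asymptotically low frequencies~\cite{SPMG}. We have also not evaluated $C$ exactly. It exceeds $0.70$ and is bounded above by a temperature-independent constant at every $r<1$, which fixes the temperature dependence of $\zeta$. Our upper bound is a simple number only for a thermalized spin sector and at weak coupling, where we set $r=1$ in the collision functional before maximizing. An exact value would require solving the kinetic equation for the true spin quasiparticles. The amplitude (\ref{A}) and the ratios (\ref{three}) do not depend on that solution.

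\end{document}
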